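\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\bk}{\mathbf k}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}

\begin{document}
\title{Generic Faces of the Cones of Nonnegative Polynomials and Sums of Squares in Many Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every fixed degree and all sufficiently large numbers of variables, we compute the dimension of the cone of sums of squares vanishing on a generic finite set of any cardinality. This gives the exact dimensional difference between generic faces of the cones of nonnegative polynomials and of sums of squares, and it proves the conjecture of Iarrobino and Kanev on squares of ideals of points in this range. As an application, we determine the Pythagoras number of forms of fixed degree asymptotically.
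\end{abstract}

\maketitle

\section{Introduction}

Write $P_{n,2d}$ for the cone of nonnegative real forms of degree $2d$ in $n$ variables and $\Sigma_{n,2d}$ for the subcone of sums of squares. The forms that vanish on a finite set $\Gamma\subset\RR\PP^{n-1}$ make up exposed faces $P_{n,2d}(\Gamma)$ and $\Sigma_{n,2d}(\Gamma)$. Throughout, $d\ge2$ and
\[
N=\binom{n+d-1}{d},\qquad M=\binom{n+2d-1}{2d}.
\]

A difference in dimension between two such faces underlies Hilbert's construction \cite{Hil} of nonnegative forms that are not sums of squares. Blekherman, Iliman and Kubitzke \cite{BIK} studied these differences through the vanishing ideal $I(\Gamma)$. The face $\Sigma_{n,2d}(\Gamma)$ spans the space $I^2_{2d}(\Gamma)$ generated by products of two elements of $I_d(\Gamma)$. If $\Gamma$ consists of $k\le N-n$ generic points, then $P_{n,2d}(\Gamma)$ spans the space $I^{(2)}_{2d}(\Gamma)$ of forms singular along $\Gamma$, whose dimension is $M-nk$; see \cite[Section 2]{BIK} and \cite[Section 2]{BIJV}. The difference is therefore at least
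\[
G_{n,2d}(k)=M-nk-\binom{N-k+1}{2}.
\]
For generic points it equals $\max\{0,G_{n,2d}(k)\}$ when $n=3$ or $(n,2d)=(4,4)$, by the main results of \cite{BIK}. That paper asks in which other cases the count is correct.

The same problem appears in several places. The differences form the gap vector of the Veronese variety \cite{BIJV}, and the first $k$ for which the products become independent is its quadratic persistence \cite{BSSV}. Iarrobino and Kanev \cite[Conjecture 3.25]{IK} conjectured that the count is correct, with three small exceptions; see \cite[Section 3]{Sch} for a corrected statement. They proved this for $n=3$ and for $k\ge N-n$, and small cases have been checked by computer \cite{Sch}. Our main result settles the problem in every degree, provided that there are enough variables.

\begin{theorem}\label{thm:main}
For every $d\ge2$ there is an integer $n_0(d)$ with the following property. If $n\ge n_0(d)$ and $\Gamma$ is a generic set of $k\le N$ points in $\RR\PP^{n-1}$ or $\CC\PP^{n-1}$, then
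\[
\dim I^2_{2d}(\Gamma)=\min\left\{\binom{N-k+1}{2},\ M-nk\right\}.
\]
\end{theorem}

In terms of faces, this reads as follows.

\begin{cor}\label{cor:gap}
Let $n\ge n_0(d)$ and let $\Gamma\subset\RR\PP^{n-1}$ be a generic set of $k\le N-n$ points. Then
\[
\dim P_{n,2d}(\Gamma)-\dim\Sigma_{n,2d}(\Gamma)=\max\{0,G_{n,2d}(k)\}.
\]
\end{cor}

The Pythagoras number $p(n,2d)$ is the least number of squares that suffices to represent every element of $\Sigma_{n,2d}$. Choi, Lam and Reznick \cite{CLR} proved $\binom{p(n,2d)+1}{2}\le M$ and determined $p(n,2d)$, for fixed $d$, up to a constant factor. Scheiderer \cite{Sch} derived a lower bound from the Iarrobino--Kanev conjecture. Theorem \ref{thm:main} makes his bound unconditional for large $n$.

\begin{cor}\label{cor:py}
For fixed $d\ge2$ and $n\to\infty$ we have $p(n,2d)=\sqrt{2M}-O(n)$. In particular, $p(n,2d)\sim\sqrt{2/(2d)!}\;n^d$.
\end{cor}

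We briefly describe the proof. We specialize points to several linear subspaces, as in the Horace method \cite{AH,BO}, and thereby split the space of quadratic relations among forms of degree $d$ into $2d+1$ pieces. We also let a small fraction of the points collide in clusters. A cluster imposes the conditions of its limit scheme and some additional ones. Each piece has its own family of clusters, whose limit schemes are visible only in the \emph{other} pieces. In its own piece, the additional conditions can then be moved freely. They turn a dimension count with some room to spare into an exact one. This is modelled on the absorption method in combinatorics \cite{RRS,GKLO}. We also use a stationarity argument, in the spirit of work on secant varieties by \r{A}dlandsvik \cite{Ad} and by Taveira Blomenhofer and Casarotti \cite{TBC}.

Section \ref{sec:clusters} introduces the clusters and the pieces. In Section \ref{sec:absorb} we show that freely moving clusters impose conditions of maximal rank. The remaining conditions on a piece are counted approximately in Section \ref{sec:approx} and exactly in Section \ref{sec:exact}. Section \ref{sec:proof} contains the proofs of the results above and the question that remains open.

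\section{Relations, clusters and pieces}\label{sec:clusters}

We work over $\CC$, which suffices because real configurations are Zariski dense. Let $E=\CC^n$ and $A=\Sym^dE$, so that $A^*$ is the space of forms of degree $d$. Let
\[
J=J(E)=\ker\bigl(\Sym^2A^*\to\Sym^{2d}E^*\bigr).
\]
An element $Q\in J$, called a \emph{relation}, is a symmetric bilinear form on $A$ with $Q(p^d,p^d)=0$ for all $p\in E$. We usually write $p$ for $p^d\in A$. For $K\subset J$ and $W\subset A$ put $K[W]=\{Q\in K\mid Q(W,\cdot)=0\}$. Then $J[\Gamma]$ is the kernel of $\Sym^2I_d(\Gamma)\to I^2_{2d}(\Gamma)$. Its expected dimension is $\chi_n(k)=-G_{n,2d}(k)$, and
\begin{equation}\label{eq:chi}
\chi_n(k)-\chi_n(k+1)=N-k-n.
\end{equation}
Set $\nu=\frac12\binom{2d}{d}=\binom{2d-1}{d}\ge3$ and $\rho=\nu^{-1/2}$. For large $n$, the function $\chi_n$ changes sign once on $[0,N]$, at $N-k=(\rho+o(1))N$.

\subsection{Clusters}
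A \emph{cluster} $Z=(o,Y)$ consists of a vector $o$, the \emph{apex}, and a set $Y$ of vectors such that $\{o\}\cup Y$ is linearly independent. For $S\subset Y$ let $y_S$ be the product of the elements of $S$. Define
\[
W_Z=\langle o^{d-|S|}y_S : |S|<d\rangle\subset A,\qquad |Z|=\dim W_Z,\qquad w(Z)=\sum_{i=d}^{2d-1}\binom{|Y|}{i}.
\]
Let $\Lambda_Z\subset J^*$ be the span of the functionals
\[
\phi_S(Q)=\sum_{\substack{S_1\cup S_2=S\\ |S_1|=|S_2|=d}}Q(y_{S_1},y_{S_2}),\qquad S\subset Y,\quad d\le|S|\le2d-1.
\]

\begin{lemma}\label{lem:cluster}
\begin{itemize}
\item[(i)] We have $\dim\Lambda_Z=w(Z)$.
\item[(ii)] There are sets $\Gamma_t$ of $|Z|$ points, $t\ne0$, such that every limit of relations $Q_t\in J[\Gamma_t]$ as $t\to0$ lies in $J[W_Z]\cap\Lambda_Z^\perp$.
\item[(iii)] Let $Z_i=(o_i,Y_i)$ be clusters such that the $o_i$ are independent modulo $\sum\langle Y_i\rangle$ and the $\langle Y_i\rangle$ meet pairwise in $0$. Then $\dim J[\sum W_{Z_i}]=\chi_n(\sum|Z_i|)+\sum w(Z_i)$.
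\end{itemize}
\end{lemma}

\begin{proof}
(i) Use the grading by exponents with respect to a basis containing $Y$. The functional $\phi_S$ involves only degrees with support $S$, so it suffices to see that it is nonzero. The monomial $y_{S_1}y_{S_2}$ has a repeated factor. Hence it has a second factorization into monomials of degree $d$ which are not both squarefree. The corresponding binomial relation is not annihilated by $\phi_S$.

(ii) Put $p_S=o+t\sum_{y\in S}y$ and $\Gamma_t=\{p_S : |S|<d\}$. Consider the finite differences $\Delta_S=\sum_{S'\subset S}(-1)^{|S\setminus S'|}p_{S'}^d$. If $|S|<d$, then $\Delta_S\in\langle\Gamma_t\rangle$, and $t^{-|S|}\Delta_S$ tends to a nonzero multiple of $o^{d-|S|}y_S$. Moreover, $\Delta_S=d!\,t^dy_S$ for $|S|=d$, and $\Delta_S=0$ for $|S|>d$. Since $p_S^d=\sum_{S'\subset S}\Delta_{S'}$, the equation $Q_t(p_S,p_S)=0$ gives $\sum_{S'\subset S}\phi_{S'}(Q_t)=0$ for $|S|<2d$. By induction on $|S|$, all $\phi_S(Q_t)$ vanish.

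(iii) Let $V_i=W_{Z_i}^\perp$ and $V=\bigcap V_i$. We must show that $V^2$ has codimension $\sum(n|Z_i|+w(Z_i))$. For one cluster take coordinates $x$ dual to $o$, coordinates $y$ dual to $Y$, and further coordinates $z$. Up to a power of $x$, the monomials outside $V^2$ are the $y_S$ with $|S|<2d$ and the $y^2y_S$ and $zy_S$ with $|S|<d$. There are $n|Z|+w(Z)$ of them.

In general, let $x_i$ be coordinates dual to the $o_i$ and vanishing on all the sets $Y_{i'}$. Grade monomials by their $x$-part. Then $V$ contains all monomials of degree $d$ that involve no $x_i$ or at least two different ones. Hence $V^2$ contains every monomial of degree $2d$, unless its $x$-part is $x_i^a$ with $a\ge1$, or $x_i^ax_{i'}$ with $a\ge d$, or $x_ix_{i'}x_{i''}$ with distinct indices and $d=2$. In the last degree $V^2$ is still everything, since $\langle Y_i\rangle\cap\langle Y_{i'}\rangle=0$. In degrees of the first two kinds $V^2$ agrees with $V_i^2$, and these are the only degrees in which $V_i^2$ is proper. So the codimensions add.
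\end{proof}

\subsection{Pieces and families of clusters}
We fix constants
\[
1\gg\theta\gg\eps\gg\beta_0\gg\beta_1\gg\dots\gg\beta_{2d}>\beta_{2d+1}=0,
\]
each positive one being sufficiently small in terms of $d$ and its predecessors, and then let $n\to\infty$. Implied constants, and constants called $c>0$, depend only on $d$ and $\theta$. Put $h_j=\lfloor\beta_jn\rfloor$ and $[j]=\{1,\dots,j\}$.

Split $E=E_0\oplus\dots\oplus E_{2d+1}$ into blocks of nearly equal dimension. For $T\subset[2d+1]$ let $E_T=E_0\oplus\bigoplus_{a\in T}E_a$, and let $H_a$ be the sum of all blocks except $E_a$. A monomial of degree $2d$ misses one of $E_1,\dots,E_{2d+1}$. Therefore
\[
J=J_0\oplus\dots\oplus J_{2d},
\]
where the \emph{piece} $J_j\subset J(H_{j+1})$ consists of the relations whose terms involve each of $E_1,\dots,E_j$ but not $E_{j+1}$. For a function $f$ on the subsets of $[2d+1]$ put
\[
f_j=\sum_{T\subset[j]}(-1)^{j-|T|}f\bigl(T\cup\{j+2,\dots,2d+1\}\bigr).
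\]
If $f$ is a polynomial of degree at most $2d$ in the indicator vector of the subset, then
\begin{equation}\label{eq:tele}
f_0+\dots+f_{2d}=f([2d+1]).
\end{equation}

For $a\ge1$ choose independent subspaces $O_a,R_a\subset E_a$ of dimension $\lfloor\eps n\rfloor$. We use $2d+1$ families of clusters. All apexes are linearly independent, and those of \emph{family $j$} lie in $O_{j+1}$.
\begin{itemize}
\item For $j<2d$, a cluster of \emph{size $m$} has as its set $Y$ a choice of $m$ general vectors in each $R_a$ with $a\in[2d]\setminus\{j+1\}$. A \emph{unit cluster} has one general vector in each of the first $\max\{j,d\}$ of these spaces.
\item For $j=2d$, a cluster of size $m$ has $m$ general vectors in each of $R_1,\dots,R_{2d-2}$, together with $q_i'$ and $q_i'+q_i''$ for general $q_i'\in R_{2d-1}$, $q_i''\in R_{2d}$, $1\le i\le m$. A unit cluster is one of size $1$.
\end{itemize}
We always assume that
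\begin{equation}\label{eq:small}
\text{family $j$ has $O(h_j)$ members, and its distinct sizes add up to $O(h_j)$.}
\end{equation}
Thus $\sum|Z|=O(h_j^d)$ and $\sum w(Z)=O(h_j^{2d})$ over family $j$.

Let $Z_T$ be the cluster in $E_T$ obtained by deleting the vectors outside $E_T$. It is empty if the apex is deleted. In family $2d$, if $2d\in T$ and $2d-1\notin T$, we keep $q_i''$ in place of $q_i'+q_i''$. Then $W_{Z_T}\subset W_Z$, and $|Z_T|$ and $w^Z(T)=w(Z_T)$ are polynomials of degrees at most $d$ and $2d$ in the indicator vector of $T$.

Let $\Lambda_Z^j$ be the projection to $J_j^*$ of $\Lambda_Z\cap(J_0^*\oplus\dots\oplus J_j^*)$, so that $\sum_j\dim\Lambda_Z^j=w(Z)$. The \emph{mass} of a cluster $Z$ of family $j$ is $\dim\Lambda_Z^j$. A unit cluster has mass $1$, and a cluster of size $m$ has mass between $m^{2d-1}$ and $O(m^{2d-1})$.

\subsection{The problem in one piece}\label{sec:piece}
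Fix $j$ and write $H=H_{j+1}=F\oplus E_1\oplus\dots\oplus E_j$, where $F$ collects the other blocks of $H$. Let $W\subset\Sym^dH$ be the sum of the spaces $W_{Z_T}$, where $T=[2d+1]\setminus\{j+1\}$. Family $j$ does not contribute to $W$. The space $W$ is graded with respect to $F,E_1,\dots,E_j$. For family $2d$ this holds because the vectors $q_i'+q_i''$ survive only when both summands lie in $F$. Define
\[
\cK=\{Q\in J_j[W]\mid \Lambda_Z^j\text{ annihilates $Q$ for all $Z$ outside family }j\}.
\]
The essential point is that $\cK$ does not depend on family $j$.

A \emph{type} is a set $I\subset[j]$ with $|I|\le d$. A point of type $I$ is a general point of $F\oplus\bigoplus_{a\in I}E_a$. A monomial has type $I$ if $I$ lists those of $E_1,\dots,E_j$ that occur in it. Let $N_I=\Theta(N)$ be the number of monomials of degree $d$ and type $I$, and let $z_I$ be the dimension of the corresponding part of $W$. A set $\Gamma$ of \emph{size} $\bk=(k_I)$ consists of $k_I$ points of each type $I$. We put $r_I=N_I-z_I-k_I$ and call $r_I/N_I$ the \emph{density} of $I$.

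Let $f(T)=\chi_{\dim E_T}(|\Gamma\cap E_T|+\sum_Z|Z_T|)$. The expected dimension of $\cK[\Gamma]$ is
\begin{equation}\label{eq:D}
D(\bk)=f_j+\sum_Zw^Z_j-\sum_{Z\notin\text{family }j}\dim\Lambda_Z^j .
\end{equation}
Note that $f_j$ depends only on the numbers $r_I$. Let $M_j$ be the number of monomials in $\Sym^{2d}H$ that involve all of $E_1,\dots,E_j$. Let $\Omega$ count the products $o\,y_S$ with $|S|=2d-1$ that lie in $\Sym^{2d}H$, involve all these blocks, and come from families $0,\dots,j-1$. Those families have $\Lambda_Z^j=0$, so
\begin{equation}\label{eq:Dasy}
D(\bk)=\tfrac12\sum_{I\cup I'=[j]}r_Ir_{I'}-M_j+\Omega+\bigl(O(\beta_{j+1})+o(1)\bigr)n^{2d}.
\end{equation}
Almost all monomials are squarefree. Hence the first two terms cancel up to $o(n^{2d})$ when all densities equal $\rho$.

\section{Conditions imposed by freely moving clusters}\label{sec:absorb}

Our goal here is to show that a suitable family $j$ imposes conditions of maximal rank on every sufficiently nondegenerate subspace of $J_j$.

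For $j<2d$, a \emph{pattern} is a weakly increasing word $\omega=(a_1,\dots,a_l)$ in the letters $[2d]\setminus\{j+1\}$ that contains all of $[j]$ and has length $d\le l\le2d-1$. Given subspaces $U_a\subset R_a$, define a polynomial on $U_{a_1}\times\dots\times U_{a_l}$ by
\[
\Phi_\omega(Q)(y_1,\dots,y_l)=\sum Q(y_{S_1},y_{S_2}).
\]
The sum is over those terms of $\phi_{\{y_1,\dots,y_l\}}$ in which $S_1\cap S_2$ consists of the last $2d-l$ vectors. Thus $\Phi_\omega(Q)$ lies in the space $\cM_\omega(U)$ of polynomials that are quadratic in the last $2d-l$ arguments and linear in the others. For $j=2d$ the only pattern is $(1,\dots,2d-1)$. Its last argument ranges over $U_{2d-1}\oplus U_{2d}$, and the elements of $\cM_\omega(U)$ are bilinear in the two components of that argument.

\begin{prop}\label{prop:absorb}
Let $D$ be an integer with $\theta h^{2d}\le D\le2\theta h^{2d}$, where $h=h_j$. There is a list of sizes and unit clusters for family $j$, satisfying \eqref{eq:small} and of total mass $D$, with the following property. Suppose that $K\subset J_j$ and that all maps $\Phi_\omega\colon K\to\cM_\omega(U)$ are injective for some subspaces $U_a$ of dimension $h$. Then the spaces $\Lambda^j_Z$ of general clusters as listed cut out a subspace of $K$ of dimension at most $\max\{0,\dim K-D\}$.
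\end{prop}

The proof uses three lemmas.

\begin{lemma}\label{lem:dense}
Let $\cM$ be a contravariant homogeneous polynomial functor of a tuple $U=(U_a)$ of vector spaces, and let $K\subset\cM(U)$. If the restriction $K\to\cM(U')$ is not surjective for general subspaces $U'_a\subset U_a$ of given dimensions, then $\operatorname{codim}K\ge\dim\cM'(U/U')$ for some nonzero summand $\cM'$ of $\cM$.
\end{lemma}

\begin{proof}
We have $K^\perp\cap\cM(U')^*\ne0$ for all $U'$. This condition is closed and invariant under $\prod\GL(U_a)$, so we may assume that $K^\perp$ is stable under a Borel subgroup. Take $U'$ complementary to a Borel-stable tuple $U''$, and take $0\ne\lambda\in K^\perp\cap\cM(U')^*$. For every tuple of linear maps $g\colon U'\to U''$ and every scalar $s$ we have $(1+sg)\lambda\in K^\perp$. By homogeneity, the top coefficient in $s$ is $g\lambda$. These vectors span $\cM'(U'')^*$ for a nonzero summand $\cM'$.
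\end{proof}

\begin{lemma}\label{lem:indep}
Attach a vector space to each letter of an alphabet, and fix finitely many distinct words $\omega$, integers $\gamma_{\omega,i}\ge1$ and a number $\vartheta>0$. There is $\eta>0$ such that the following holds for large $h$. Let $\mathcal P_{\omega,i}$ be a space of polynomials on the space of the $i$-th letter of $\omega$, of dimension at most $h^{\gamma_{\omega,i}}$. Let $\Phi_\omega\colon K\to\bigotimes_i\mathcal P_{\omega,i}$ be linear maps of rank at least $\vartheta h^{e_\omega}$, where $e_\omega=\sum_i\gamma_{\omega,i}$. Take a sequence of at most $\eta h$ general vectors, each in the space of a prescribed letter. Then the evaluations of the $\Phi_\omega$ at all subsequences spelling $\omega$ are linearly independent functionals on $K$.
\end{lemma}

\begin{proof}
We use induction on the number of words plus their total length. If the $e_\omega$ are not all equal, first treat the words for which $e_\omega$ is minimal. On the common kernel of their maps, the other maps retain half of their rank, and induction applies again.

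Now let all $e_\omega$ equal $e$. If $e=0$, there is only the empty word, and its functional is nonzero. Otherwise let $y_1,y_2,\dots$ be the sequence. Let $K_s$ be the common kernel of the maps $Q\mapsto\Phi_\omega(Q)(y_i,\cdot,\dots,\cdot)$, where $i<s$ and $\omega$ begins with the letter of $y_i$. Its codimension is $O(sh^{e-1})\le\vartheta h^e/2$. Since $\mathcal P_{\omega,1}^*$ is spanned by $h^{\gamma_{\omega,1}}$ evaluations, substituting the general vector $y_s$ in $\Phi_\omega$ gives a map on $K_s$ of rank at least $\frac12\vartheta h^{e-\gamma_{\omega,1}}$. Words with the same first letter have distinct tails. By induction, the functionals of subsequences beginning with $y_s$ are independent on $K_s$. They vanish on $K_{s+1}$, which proves the lemma.
\end{proof}

\begin{lemma}\label{lem:cover}
Let $K\subset U_1^*\otimes\dots\otimes U_{2d-2}^*\otimes\mathcal P$, where $\dim U_a=h$ and $\mathcal P$ is a space of polynomials of dimension at most $h^2$. For $m\le h$, a \emph{box} is a product of $m$-dimensional subspaces of the $U_a$ and a set of $m$ points. There are at most $(\dim K+O(mh^{2d-1}))/m^{2d-1}$ boxes such that no nonzero element of $K$ vanishes on all of them.
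\end{lemma}

\begin{proof}
Choose points $q$ whose evaluations form a basis of $\mathcal P^*$, with dual basis $f_q$, and use only these points. The product of $\prod\GL(U_a)$ and the diagonal torus of $\mathcal P$ permutes the conditions imposed by such boxes. By semicontinuity we may replace $K$ by a Borel-fixed point in its orbit closure. Then $K$ is spanned by tensors $x_{i_1}\otimes\dots\otimes x_{i_{2d-2}}\otimes f_q$, and for each $q$ the indices form a down-set $\Delta_q\subset[h]^{2d-2}$.

Cover $[h]^{2d-2}$ by a grid of cubes of side $m$. On each diagonal of the grid, at most one cube meets $\Delta_q$ without lying in it. So $\Delta_q$ meets at most $|\Delta_q|/m^{2d-2}+O((h/m)^{2d-3})$ cubes. For each cube, divide the points $q$ for which $\Delta_q$ meets it into groups of $m$, completing the last group arbitrarily. This gives the required boxes.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:absorb}]
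For $j<2d$, order $Y$ by blocks, multiply its $i$-th vector by $s^i$, and let $s\to\infty$. After rescaling, the functionals $\phi_S$ spanning $\Lambda_Z^j$ tend to the evaluations of the $\Phi_\omega$ at subsequences of $Y$. For $j=2d$ they already are the evaluations at $(y_1,\dots,y_{2d-2},q_i'+q_i'')$. By semicontinuity it suffices to treat these evaluations, and we may choose the vectors in the spaces $U_a$.

We prove the resulting statement for every $h$ and every abstract vector space $K$ with injective maps to the $\cM_\omega(U)$. Shrinking or enlarging $K$, we may assume $\dim K=D$. We use induction on $h$. For bounded $h$ take $D$ unit clusters. Each is a general evaluation of an injective map, so each lowers the dimension by one.

For large $h$ choose constants $\theta\gg\alpha\gg\vartheta\gg\eta$, and put $h'=\lfloor\alpha h\rfloor$ and $m=\lfloor\eta h\rfloor$. Let $g$ be the mass of a cluster of size $m$. By Lemma \ref{lem:indep}, a general such cluster imposes $g$ independent conditions on any given subspace of $K$ of dimension at least $\vartheta h^{2d}$. The pattern containing every letter once contributes a box. Together with Lemma \ref{lem:cover}, this shows that any given $K'\subset K$ is cut down to zero by general clusters of size $m$, once their total mass is at least $\dim K'+\theta h'^{2d}$.

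Take the largest $t$ with $D'=D-tg\ge\theta h'^{2d}$. Then $t=O(h)$ and $D'\le2\theta h'^{2d}$, and $t$ general clusters cut out a subspace $K_1$ of dimension $D'$.

Fix general subspaces $U_a'\subset U_a$ of dimension $h'$. Regard $\cM_\omega$ as an irreducible functor of its separate arguments, counting the last one twice if $j=2d$. Since $\alpha\ll\theta$, Lemma \ref{lem:dense} shows that $\Phi_\omega(K)$ restricts surjectively to a product of general subspaces of dimension $\lfloor h'/2d\rfloor$. Hence $K\to\cM_\omega(U')$ has rank at least $2^{-d}\lfloor h'/2d\rfloor^{2d}\ge3\theta h'^{2d}$. Its kernel $K'$ satisfies $tg\ge\dim K'+\theta h'^{2d}$, so $K'\cap K_1=0$. Thus all maps $K_1\to\cM_\omega(U')$ are injective, and induction applies. The list depends only on $D$ and $h$, and \eqref{eq:small} follows by summing a geometric series.
\end{proof}

\section{An approximate dimension count}\label{sec:approx}

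We return to the setting of Section \ref{sec:piece}. Let $h=h_j$ and let $U_a\subset R_a$ be general subspaces of dimension $h$.

\begin{prop}\label{prop:approx}
There is $\delta=O(\beta_{j+1})+o(1)$ such that the following holds for $\Gamma$ of size $\bk$ whenever all densities are within $\eps$ of $\rho$.
\begin{itemize}
\item[(i)] If $D(\bk)=O(N)$, then $\dim\cK[\Gamma]\le\delta n^{2d}$.
\item[(ii)] If $0\le D(\bk)\le3\theta h^{2d}$, then the kernel of each $\Phi_\omega\colon\cK[\Gamma]\to\cM_\omega(U)$ has dimension at most $\delta n^{2d}$.
\end{itemize}
\end{prop}

We first consider a multilinear model. Let $L_1,\dots,L_{2d}$ have dimension $O(n)$. A \emph{side} is a $d$-element set $I\subset[2d]$, and a \emph{pair} is one of the $\nu$ partitions $\{I,I^c\}$. For each side let $V_I\subset\bigotimes_{b\in I}L_b^*$ be cut out by general tensors of rank one, and let $\sigma_I$ be its relative dimension. The \emph{load} of a pair is $\sigma_I\sigma_{I^c}$. We study the kernel of
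\begin{equation}\label{eq:multi}
\bigoplus_{\{I,I^c\}}V_I\otimes V_{I^c}\longrightarrow L_1^*\otimes\dots\otimes L_{2d}^*.
\end{equation}
To \emph{cut} $L_b$ is to write it as a direct sum of slices and to specialize the $L_b$-factor of each rank one tensor into one slice. The map then splits as a direct sum. By semicontinuity, the dimension of the kernel is at most the sum of the generic dimensions for the slices. The values of $\sigma_I$ on the slices, for $I\ni b$, can be any numbers in $[0,1]$ with weighted mean $\sigma_I$, up to rounding. The other $\sigma_I$ are unchanged.

\begin{lemma}\label{lem:merge}
If the total load is at most $1+o(1)$, then the kernel of \eqref{eq:multi} has dimension $o(n^{2d})$.
\end{lemma}

\begin{proof}
We may assume that the total load is at most $1$. The map is injective if only one pair has positive load. Otherwise take two such pairs, with relative dimensions $(a,b)$ and $(a',b')$. Every side of one meets every side of the other. Cutting a common factor, we replace $(a,a')$ by the two endpoints of the segment in $[0,1]^2$ on which $ab+a'b'$ is constant. At an endpoint, either one load vanishes or, say, $a=1$. In the latter case do the same with $(b,a')$. Since $b+a'b'\le1$, either one load vanishes or $a'=1$. In the latter case do the same with $(b,b')$. Now $b+b'\le1$, so one load vanishes at each endpoint. The lemma follows by induction on the number of pairs of positive load.
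\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:approx}]
We may drop conditions and specialize freely. Drop all $\Lambda_Z^j$, all families after $j$, and all clusters of size less than $\zeta n$, where $\zeta>0$ is arbitrarily small. Boundedly many sizes remain. In case (ii), require only that $\Phi_\omega$ vanish on $U^1\times\dots\times U^l$, for independent subspaces $U^i\subset U_{a_i}$ of dimension $\lfloor h/2d\rfloor$. For $j=2d$ let the $U^i$ be the whole ranges of the arguments. Let $\gamma_i\in\{1,2\}$ be the degree of $\Phi_\omega$ in its $i$-th argument.

More generally, by a \emph{problem} we mean a space $F\oplus L_1\oplus\dots\oplus L_t$ with points of types $I\subset[t]$, clusters, and spaces $U^i$. Its solutions are the relations that involve every $L_b$ and satisfy the conditions just described. It is \emph{balanced} if
\begin{equation}\label{eq:bal}
\tfrac12\sum_{I\cup I'=[t]}r_Ir_{I'}=M'-\Omega+\tau\Omega'+o(n^{2d}).
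\end{equation}
Here $M'$ counts the monomials of degree $2d$ involving every $L_b$, while $\Omega$ counts those of the form $o\,y_S$ and $\Omega'$ those in $\prod\Sym^{\gamma_i}U^i$. The number $\tau$ is fixed throughout: it is $0$ in case (i), and the initial value of $D(\bk)/\Omega'$ in case (ii). As $\theta$ is small, $\tau\le1/\nu$.

By \eqref{eq:Dasy}, our problem becomes balanced after adding or removing $O(\beta_{j+1}+\zeta)N$ points. Each point changes the dimension by at most $N$. So it suffices to show that the solutions of a balanced problem with densities $\rho+O(\eps)$ have dimension $o(n^{2d})$. We use downward induction on $t$.

\smallskip
\emph{The case $t<2d$.} To \emph{halve} a block, we divide evenly the spaces $E_a,O_a,R_a,U^i$ in it, the vectors of each set $Y$ in each $R_a$, and the apexes of each family and size. Rounding errors are negligible.

Halve $L_1=L'\oplus L''$. Each type $I\ni1$ splits into three types, involving $L'$, $L''$, or both, and we specialize the points accordingly. Restricting to the subspaces without $L''$ and without $L'$, we bound the dimension by the sum for three problems. Two of them have $t$ blocks $L_b$, and the third has $t+1$. Both sides of \eqref{eq:bal} are additive.

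If we keep all densities, the first two problems are balanced up to $O(\eps)n^{2d}$. Choose $I\ni1$ with $|I|=\min\{t,d-1\}$. Its complement has at most $d$ elements, and each of its three subtypes contains $\Theta(N)$ monomials. We can therefore balance the first two problems by moving $O(\eps)N$ points between these subtypes. The third is then balanced as well. In the first two problems we go on to halve $L_2,\dots,L_t$ in the same way.

Finally, halve $F=F'\oplus F''$ and restrict to the subspace without $F''$. The kernel of the restriction is a problem in which $F''$ is an additional block $L_{t+1}$. For $|I|<d$, we are free to choose how many points of type $I$ are specialized into the subspace. We use this freedom to restore the initial densities there; those with $|I|=d$ were never changed. The restricted problem is then a copy of the initial one at half the scale, so it is balanced, and so is the other problem.

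We have replaced our problem by $2^t$ copies at half the scale and boundedly many balanced problems with $t+1$ blocks and densities $\rho+O(\eps)$. The latter contribute $o(n^{2d})$. After $s$ repetitions, the copies contribute $O(2^{(t-2d)s}n^{2d})$. As $s$ is arbitrary, this case follows.

\smallskip
\emph{The case $t=2d$.} Now we are dealing with \eqref{eq:multi}, with two changes: $V_I$ must also annihilate the tensors $o\,y_S$ with $|S|=d-1$, and $\Phi_\omega$ must vanish. Put clusters in the same \emph{class} if they have the same family and size and their apexes lie in the same $L_b$. Specialize so that the clusters in a class share the same set $Y$, consisting of basis vectors. Since $\beta_0\ll\eps$, we can keep these sets disjoint from each other and from the bases of the $U^i$. Give a separate color to the apexes of each class, to the set $Y$ of each class, and to the basis of each $U^i$.

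Call a basis tensor of a side \emph{dead} if it has the form $o\,y_S$. From now on $\sigma_I$ denotes $\dim V_I$ divided by the number of basis tensors that are not dead. Loads are still products of relative dimensions, and cutting along coordinate subspaces works as before. We use only cuts with some \emph{thin} slices, of total relative dimension $O(\eps)$, and one \emph{thick} slice. We choose the $\sigma_I$ on the thin slices so as to balance them. The thick slice is then balanced, and its $\sigma_I$ change by $O(\eps)$. This is admissible as long as the $\sigma_I$ being changed are bounded away from $0$ and $1$. Unless stated otherwise, we balance a thin slice of $L_b$ by multiplying all $\sigma_I\ne1$ with $I\ni b$ by a common factor.

The colored vectors make up a fraction $O(\beta_0)$ of each $L_b$. First cut each $L_b$ so that every color lies in its own thin slice, of which it makes up a fraction $\eps$. All $\sigma_I$ remain $\rho+O(\eps)$, and each $L_b$ now has at most one color. Next cut each $L_b$ again, its colored part being the thin slice. Call a pair \emph{safe} if neither of its sides contains dead tensors. There are three cases.

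(a) \emph{The colors are those of the $U^i$, with multiplicities $\gamma_i$.} Every final problem except the entirely colored one has total load $1+o(1)$, and Lemma \ref{lem:merge} applies. In the entirely colored one, each pair has load $(1+\tau)/\nu+O(\eps)$. The vanishing of $\Phi_\omega$ says that the components of those pairs which separate any two equally colored factors add up to zero. Hence so do the other components. Each of the two groups has at most $\nu-1$ pairs, so its total load is at most $1-\nu^{-2}+O(\eps)<1$. Lemma \ref{lem:merge} applies to both groups.

(b) \emph{Case (a) does not hold, and some pair is safe.} Then $\Omega=\Omega'=0$. At the first thin slice, set $\sigma_I=1$ on the side of the safe pair that contains it. The other loads are multiplied by about $1/(1+\rho)$. At the first thin slice in the opposite side, set $\sigma_{I^c}=1$ and make all other loads zero; the map is then injective. If this never happens, all colored factors of the final problem lie in $I$. It then has no dead tensors, and Lemma \ref{lem:merge} applies.

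(c) \emph{No pair is safe.} Sides with dead tensors from two different classes are complementary, and then all other pairs are safe. So only one class is involved. A factor not colored by this class would give a safe pair when placed on the side of the apex. Hence one factor has the color of the apexes and all others have the color of $Y$.

We cut the apex factor last. If at some stage $d$ thin slices have been taken, forming a side $I$, we set $\sigma_I=1$ at that cut. The thick apex slice has no dead tensors. For the thin apex slice there are three possibilities.
\begin{itemize}
\item If fewer than $d$ other factors are colored, at most one pair is lost. We balance by a factor of at most $\nu/(\nu-1)+O(\eps)$. This is possible since $\rho\nu/(\nu-1)\le\sqrt3/2$.
\item If at least $d$ but not all of them are colored, the pair $\{I,I^c\}$ has no dead tensors. We set $\sigma_{I^c}=1$ and make the other loads zero.
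\item If all of them are colored, the source of \eqref{eq:multi} and both sides of \eqref{eq:bal} vanish.
\end{itemize}
Lemma \ref{lem:merge} again applies to all final problems.
\end{proof}

\section{An exact dimension count}\label{sec:exact}

We keep the notation of the previous section and remove the error terms, assuming that $D(\bk)$ is not too small.

\begin{prop}\label{prop:exact}
Suppose that all densities are within $\eps/2$ of $\rho$ and that $\frac12\theta h^{2d}\le D(\bk)\le2\theta h^{2d}$. Then the following hold for $\Gamma$ of size $\bk$:
\begin{itemize}
\item[(i)] every map $\Phi_\omega\colon\cK[\Gamma]\to\cM_\omega(U)$ is injective;
\item[(ii)] $\dim\cK[\Gamma]=D(\bk)$.
\end{itemize}
\end{prop}

Let $B$ be the sum of the spaces $O_a\oplus R_a$ in $H$, and let $C$ be a complement compatible with the blocks $F,E_1,\dots,E_j$. The group $\mathcal G$ of block-preserving automorphisms of $H$ that fix $B$ pointwise acts on $\cK$. It has a dense orbit on the points of each type, and this orbit meets $C$. Call types $I,I'$ \emph{linked} if $I\cup I'=[j]$, and use the same word for points and monomials of these types. For a point $p$ let $A_p$ be the quotient of $\Sym^dH$ dual to $\{Q(p,\cdot)\mid Q\in\cK\}$.

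\begin{lemma}\label{lem:start}
We have $\dim\cK=D(\mathbf 0)$. For $p$ of type $I$, the space $A_p^*$ consists of the forms that are linked to $I$, annihilate $W$ and are singular at $p$.
\end{lemma}

\begin{proof}
Since $W$ is graded, Lemma \ref{lem:cluster}(iii) and inclusion--exclusion show that $\dim J_j[W]$ is given by the first two terms of \eqref{eq:D}. The relations of $J_j$ in the coordinates of the $R_a$ alone belong to $J_j[W]$. Impose the $\Lambda_Z^j$ on them one cluster at a time. The codimension stays $O(h_0^{2d})$, which is much smaller than $(\eps n)^{2d}$. By Lemma \ref{lem:dense}, restriction to the span of the next set $Y$ is surjective. So all these conditions are independent.

Every form $Q(p,\cdot)$ has the stated properties. Conversely, let $g$ have them, and assume $p\in C$. Write $g=\sum g_1g_2$, where each summand is linked to $I$, each $g_1$ is linear, and $g_1(p)=g_2(p)=0$. Choose a product $f$ of $d$ linear forms that vanish on $B$ but not at $p$, including one from $E_a^*$ for each $a\in I$. Write $f=f_1f_2$ with $f_1$ linear. Then $Q=f\cdot g-\sum(f_1g_2)\cdot(f_2g_1)$ lies in $J_j[W]$ and restricts to zero on $B$. Hence $Q\in\cK$, and $Q(p,\cdot)$ is a nonzero multiple of $g$.
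\end{proof}

By \eqref{eq:chi} and Lemma \ref{lem:start}, adding a point $p$ to $\Gamma$ lowers $D$ by
\begin{equation}\label{eq:step}
\dim A_p-\#\{q\in\Gamma\text{ linked to }p\}.
\end{equation}
In particular, adding $\one=(1,\dots,1)$ to $\bk$ lowers $D$ by $\Theta(N)$.

\begin{proof}[Proof of Proposition \ref{prop:exact}(i)]
Let $K=\ker\Phi_\omega\subset\cK$, and suppose that $K[\Gamma]\ne0$. Points of all types together span $\Sym^dH$. So there are types $I,I'$ such that $Q(p,q)$ is not identically zero on $K[\Gamma]$ for new points $p,q$ of these types. Take $\Gamma'$ of size $\bk-2L\one$, where $L=\lfloor c\beta_j^{2d}N\rfloor$ and $c$ is small enough that $D(\bk-2L\one)\le3\theta h^{2d}$. Add points $p_1,\dots,p_L$ of type $I$ and $q_1,\dots,q_L$ of type $I'$. For each $(a,b)$ there is $Q\in K[\Gamma']$ with $Q(p_a,q_b)\ne0$ that has all the other new points in its kernel. Thus $\dim K[\Gamma']\ge L^2$. Since $\beta_{j+1}\ll\beta_j$, this contradicts Proposition \ref{prop:approx}(ii).
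\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:exact}(ii)]
For a new point $p$ of type $I$ put
\[
X(p,\Gamma)=\{u\in A_p\mid Q(p,u)=0\text{ for all }Q\in\cK[\Gamma]\},\qquad e_I(\bk)=\dim X(p,\Gamma)/\langle\Gamma\rangle.
\]
Points not linked to $p$ vanish in $A_p$. The linked points are independent in $A_p$, even after $cN$ more of each type are added. To see this, add the types in order of increasing cardinality and project to the monomials of the current type. By \eqref{eq:step}, adding $p$ raises the excess $\dim\cK[\Gamma]-D(\bk)$ by exactly $e_I(\bk)$. The excess is zero for $\Gamma=\emptyset$, so we must show that the $e_I$ vanish.

\smallskip
\emph{Step 1: the $e_I$ are stationary somewhere.} As long as $e_I<cN$, a new linked point does not lie in $X(p,\Gamma)$, and so adding a point cannot decrease $e_I$. In any case it decreases $e_I$ by at most one. Thus $\min\{e_I,\lfloor cN\rfloor-1\}$ is nondecreasing in $\bk$.

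For some $L=\Theta(\beta_j^{2d}N)$ we have $D(\bk+2L\one)=O(N)$. By Proposition \ref{prop:approx}(i), the excess there is at most $\delta n^{2d}+O(N)$. It follows that $e_I(\bk+L\one)\le(\delta n^{2d}+O(N))/L$, which is an arbitrarily small multiple of $L$. Hence there is $\bk'\ge\bk$ with $\bk'+3\one\le\bk+L\one$ such that all $e_I$ are constant between $\bk'$ and $\bk'+3\one$. From now on $e_I$ denotes these constants. By monotonicity, it suffices to prove that they are zero.

\smallskip
\emph{Step 2: $X(p,\Gamma)=X_0(p)\oplus\langle\Gamma\rangle$ with $X_0(p)$ independent of $\Gamma$.} Let the size of $\Gamma$ lie between $\bk'+\one$ and $\bk'+3\one$. For $q\in\Gamma$ a dimension count gives
\begin{equation}\label{eq:stat}
X(p,\Gamma)=X(p,\Gamma\setminus q)+\langle q\rangle,
\end{equation}
and the sum is direct if $q$ is linked to $p$. Therefore $X_0(p,\Gamma)=\bigcap_qX(p,\Gamma\setminus q)$ is a complement of $\langle\Gamma\rangle$. It is contained in $X_0(p,\Gamma\cup q)$, which has the same dimension as long as the size stays in the range. So the latter does not depend on $q$. By symmetry it depends on none of the points other than $p$. The resulting space $X_0(p)$ has dimension $e_I$ and is $\mathcal G$-equivariant. In particular, it is defined on the whole dense orbit.

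\smallskip
\emph{Step 3: an upper bound.} Write $p\cdot u\in\cK^*$ for the functional $Q\mapsto Q(p,u)$. Let $\cS\subset\cK^*$ be the span of the spaces $p\cdot X_0(p)$, for points $p$ of all types. It annihilates $\cK[\Gamma]$ for general $\Gamma$ of size at least $\bk'+\one$. We claim that
\begin{equation}\label{eq:upper}
\dim\cS\le(1-\rho+\eps)\sum_IN_Ie_I.
\end{equation}
Let $\Gamma$ have size $\bk'+2\one$ and put $\Gamma'=\Gamma\cup p$. For $u\in X_0(p)$ we can write $p\cdot u=\sum_{q\in\Gamma}q\cdot u_q$. This equation forces $u_q\in X(q,\Gamma'\setminus q)$. By Step 2,
\[
p\cdot u\in\sum_{q\in\Gamma}q\cdot X_0(q)+\xi,\qquad \xi=\sum c_{qq'}\,q\cdot q'\in\cS,
\]
where the last sum is over linked pairs of distinct points of $\Gamma'$. So \eqref{eq:upper} follows once we know that these products $q\cdot q'$ are independent modulo $\cS$.

Suppose they are not, and choose a dependence whose coefficients are locally holomorphic in $\Gamma'$, with $c_{q_1q_2}\ne0$. Differentiate it as $q_1$ moves, and let $v\in\Sym^dH$ be the derivative of $q_1^d$. Evaluating on $Q\in\cK[\Gamma'\setminus q_2]$ leaves only $c_{q_1q_2}Q(q_2,v)=0$. By \eqref{eq:stat}, $v\in X(q_2,\Gamma'\setminus\{q_1,q_2\})+\langle q_1\rangle$. The first summand does not depend on $q_1$, so the line $\langle q_1\rangle$ is constant modulo it. Then all points of the type of $q_1$ lie in $X(q_2,\Gamma'\setminus q_2)$, contrary to Step 1.

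\smallskip
\emph{Step 4: a lower bound.} Take $p\in C$. Scaling $C$ is an element of $\mathcal G$ that fixes the line through $p$. So $X_0(p)=\bigoplus_{b=0}^dX^b(p)$ is graded by the degree $b$ in $B$. Let $e_I^b=\dim X^b(p)$, and let $\cS^b$ be the span of all $p\cdot X^b(p)$ with $p\in C$. Then $\bigoplus_b\cS^b\subset\cS$. To conclude from \eqref{eq:upper} that all $e_I$ vanish, it suffices to show that
\begin{equation}\label{eq:lower}
\dim\cS^b>(1-\rho+\eps)\sum_IN_Ie_I^b\qquad\text{whenever some }e_I^b\ne0.
\end{equation}
In that case $\cS^b$ is a nonzero polynomial representation of degree $2d-b$ of the block-preserving automorphisms of $C$. Hence
\begin{equation}\label{eq:rep}
\dim\cS^b\ge cn^{2d-b}.
\end{equation}
For $b=0$ this proves \eqref{eq:lower}, because $e_I/N$ is small.

Let $b\ge2$. Choose a basis of $\Sym^dC$ consisting of points, with as many of type $I$ as there are monomials of that type, namely $(1-O(\eps))N_I$. If $p$ is a basis point of type $I$, the dual form $f_p$ vanishes on $C\cap H_a$ for all $a\in I$. Let $g\in A_p^*$ have degree $b$ in $B$. Factor each monomial of $f_pg$ into two monomials of degree $d$ whose degrees in $B$ are $1$ and $b-1$. These factors vanish on both $B$ and $C$. We obtain a relation $Q\in\cK$ with $Q(p,\cdot)=g$ and $Q(p',\cdot)=0$ for all other basis points $p'$. Therefore $\dim\cS^b\ge(1-O(\eps))\sum N_Ie_I^b$, which gives \eqref{eq:lower}.

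Finally, let $b=1$. Write $S^\lambda C$ for the part of $\Sym C$ of multidegree $\lambda$ with respect to the blocks. The part of $\cK^*$ of degree one in $B$ is
\begin{equation}\label{eq:one}
\bigl(B\otimes\Sym^dC\otimes\Sym^{d-1}C\bigr)\big/\bigl(B\otimes\Sym^{2d-1}C\bigr),
\end{equation}
where only multidegrees involving all of $E_1,\dots,E_j$ are kept. Let $\tilde X_I$ be the preimage of $X^1(p)$ in the part of $B\otimes\Sym^{d-1}C$ linked to $I$. It is stable under the stabilizer of $p$. Let $C'\subset C$ be a blockwise complement of the span of the block components of $p$. Then $\tilde X_I$ is graded by the degree in $C'$. Its part of degree $d-1$ has the form $\bigoplus_\lambda B_{I,\lambda}\otimes S^\lambda C'$, since the $S^\lambda C'$ are irreducible and pairwise nonisomorphic. Applying the unipotent elements of the stabilizer, we see that $\tilde X_I$ contains
\[
X_I'=\bigoplus_\lambda B_{I,\lambda}\otimes S^\lambda C.
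\]
Its codimension in $\tilde X_I$ is $O(\eps n^{d-1})$, and it does not depend on $p$.

Consequently $\cS^1$ contains the image in \eqref{eq:one} of
\[
\tilde\cS=\bigoplus_{|\kappa|=d,\ |\lambda|=d-1}B_{I(\kappa),\lambda}\otimes S^\kappa C\otimes S^\lambda C,
\]
where $I(\kappa)$ is the type of $\kappa$. In multidegree $\gamma$, the kernel of the map from $\tilde\cS$ to \eqref{eq:one} is contained in $\bigl(\bigcap_{\kappa+\lambda=\gamma}B_{I(\kappa),\lambda}\bigr)\otimes S^\gamma C$. Moreover,
\[
\sum_{\kappa+\lambda=\gamma}\dim S^\kappa C\cdot\dim S^\lambda C=(\nu+o(1))\dim S^\gamma C.
\]
So the kernel has dimension at most $(\rho^2+o(1))\dim\tilde\cS$, and
\[
\dim\cS^1\ge(1-\rho^2-O(\eps))\sum_IN_Ie_I^1-O(\eps n^{2d-1}).
\]
By \eqref{eq:rep}, the last term is $O(\eps)\dim\cS^1$. Since $\rho^2<\rho$, this proves \eqref{eq:lower}.
\end{proof}

\section{Dimensional differences and Pythagoras numbers}\label{sec:proof}

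It remains to put the pieces together.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We must show that $\dim J[\Gamma]=\max\{0,\chi_n(k)\}$ for $k$ generic points. The form $Q(p,\cdot)$ is always singular at $p$, so for $k\le N-n$ a new point imposes at most $N-k-n$ conditions. By \eqref{eq:chi}, the difference $\dim J[\Gamma]-\chi_n(k)$ is nondecreasing in this range, and it is zero for $k=0$. Also, $\dim J[\Gamma]$ is nonincreasing. It is therefore enough to prove $\dim J[\Gamma]\le\max\{0,\chi_n(k)\}$ for the two values of $k$ between which $\chi_n$ changes sign. For these, $\chi_n(k)=O(N)$ and $N-k=(\rho+o(1))N$.

\smallskip
\emph{Choice of the numbers.} For $I\subset[2d+1]$ with $|I|\le d$, let $\tilde N_I$ count the monomials of degree $d$ that involve exactly the blocks $E_a$, $a\in I$, and possibly $E_0$. Start with integers $\tilde r_I=(\rho+o(1))\tilde N_I$ whose sum is $N-k$. In piece $j$ we take $r_I=\sum_{I'\cap[j+1]=I}\tilde r_{I'}$. Let $D_j$ be the resulting value of \eqref{eq:D}, and let $\mu_j$ be the total mass of family $j$. For any choice of families, \eqref{eq:tele} gives
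\begin{equation}\label{eq:sum}
\sum_{j=0}^{2d}(D_j-\mu_j)=\chi_n(k).
\end{equation}
A cluster of family $i$ with $j<i<2d$ does not affect $D_j$. Indeed, both $w_j^Z$ and $\dim\Lambda_Z^j$ count the functionals $\phi_S$ for which $S$ meets $E_1,\dots,E_j$ and misses $E_{j+1}$.

First choose family $2d$ by Proposition \ref{prop:absorb}, with $\mu_{2d}=\lceil\theta h_{2d}^{2d}\rceil$. Then treat $j=0,\dots,2d-1$ in turn. Put $I=[\min\{j,d-1\}]$, so that $|[j]\setminus I|\le d$. Moving one unit from $\tilde r_{I\cup\{j+1\}}$ to $\tilde r_I$ raises $D_j$ by $\Theta(N)$ and leaves $D_0,\dots,D_{j-1}$ unchanged. After $O(\beta_0N)$ such moves, in one direction or the other, we have $\theta h_j^{2d}\le D_j\le2\theta h_j^{2d}$. Choose family $j$ by Proposition \ref{prop:absorb}, with $\mu_j=D_j$. At the end, all densities are within $\eps/2$ of $\rho$, and \eqref{eq:sum} gives $D_{2d}=\mu_{2d}+\chi_n(k)$.

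\smallskip
\emph{The specialization.} Define $\tilde z_I$ by $\sum_Z|Z_T|=\sum_{I\subset T}\tilde z_I$. Let $\sum|Z|$ of the $k$ points collide as in Lemma \ref{lem:cluster}(ii). Among the other points, give the label $I$ to exactly $\tilde N_I-\tilde r_I-\tilde z_I\ge0$ of them. Let $\Gamma^{(j)}$ be the configuration in which the points with label $I$ are general in $E_{I\cup\{j+1,\dots,2d+1\}}$. Let $K^{(j)}$ consist of the relations in $J_j\oplus\dots\oplus J_{2d}$ that lie in $J[W_Z]\cap\Lambda_Z^\perp$ for all clusters $Z$, and put $\ell_j=\dim K^{(j)}[\Gamma^{(j)}]$. By semicontinuity $\dim J[\Gamma]\le\ell_0$, and clearly $\ell_{2d+1}=0$.

The configuration $\Gamma^{(j+1)}$ is a specialization of $\Gamma^{(j)}$. On $K^{(j)}[\Gamma^{(j+1)}]$, restriction to $H_{j+1}$ has kernel $K^{(j+1)}[\Gamma^{(j+1)}]$. Its image lies in the space $\cK[\Gamma^{(j+1)}\cap H_{j+1}]$ of piece $j$ and is annihilated by the $\Lambda_Z^j$ of family $j$. That space does not depend on family $j$. By Proposition \ref{prop:exact}, it has dimension $D_j$ and satisfies the hypothesis of Proposition \ref{prop:absorb}. Hence, for general clusters,
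\[
\ell_j\le\ell_{j+1}+\max\{0,D_j-\mu_j\}\qquad(0\le j\le2d).
\]
Adding these inequalities gives $\dim J[\Gamma]\le\max\{0,\chi_n(k)\}$.
\end{proof}

Corollary \ref{cor:gap} follows from the theorem and the description of the two faces in the introduction.

\begin{proof}[Proof of Corollary \ref{cor:py}]
We follow \cite[Section 3]{Sch}. Let $k$ be minimal with $G_{n,2d}(k)\ge0$, let $\Gamma$ consist of $k$ generic real points, and let $f_1,\dots,f_r$ be a basis of $I_d(\Gamma)$, where $r=N-k$. Every representation of $\sum f_i^2$ as a sum of squares uses only forms in $I_d(\Gamma)$. By Theorem \ref{thm:main}, the products $f_if_j$ with $i\le j$ are independent. So the Gram matrix of every such representation is the identity, and $p(n,2d)\ge r$. The minimality of $k$ gives $\binom{r+2}{2}>M-nN$, whence $r\ge\sqrt{2M}-O(n)$. The bound $p(n,2d)\le\sqrt{2M}$ is that of \cite{CLR}.
\end{proof}

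Our argument needs $n$ to be large in terms of $d$, and we have not computed a value of $n_0(d)$. In particular, it does not prove the Iarrobino--Kanev conjecture in full.

\begin{question}
Does Corollary \ref{cor:gap} hold for all $n\ge3$ and $d\ge2$? For each $d$, only finitely many cases remain.
\end{question}

\end{document}
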